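# An extension of Kracht's theorem to all first-order conditions with one hidden modality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Sahlqvist and Kracht give a finite axiomatization for the modal logic of a first-order condition, provided that the condition has a special form. We show that no special form is needed if one auxiliary modality is allowed. The logic of every recursively axiomatizable class of frames has a conservative extension with one new modality, axiomatized by one Sahlqvist formula in one variable. More generally, the elementarily determined logics are exactly the fragments of Sahlqvist logics. Without the auxiliary modality, finite axiomatizability of the logic of a first-order sentence is a $\Sigma^0_3$-complete property.

## 1. Introduction

To axiomatize the modal logic of a class of frames, one usually tries to write its defining condition as a Kracht formula. Kracht's algorithm [Kr] then returns a Sahlqvist formula, and the Sahlqvist theorem [Sah] gives completeness. Kikot [Ki1] extended this method to the generalized Sahlqvist formulas of Goranko and Vakarelov [GV]. The problem behind his paper is to axiomatize the logic of an arbitrary first-order condition, and the paper closes by asking when finitely many axioms suffice.

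Two lines of earlier work bear on this problem.

The first concerns conditions outside the Kracht class. The logic of any elementary class is canonical [Fi], and Hodkinson [Ho] gave an explicit axiomatization for it, infinite in general. Infinitely many axioms are needed for the condition $\forall x\exists y(xRy\land yRy)$ [Hu], for related conditions [BSS], and for three-dimensional products [HHK]. For the $\forall\exists$-conditions studied in [Ki2] there is a dichotomy: the logic either has a single generalized Sahlqvist axiom, or has neither a finite axiomatization nor one by canonical formulas. Recently Takahashi [Ta] found a necessary condition, in terms of circuit complexity, for a logic to be both finitely axiomatizable and elementarily determined. These results make the Sahlqvist logics look like a small part of the elementarily determined ones.

The second line obtains finite axiomatizations by adding symbols. Kleene [Kl] and Craig and Vaught [CV] did this for first-order theories, and Higman [Hi] for groups. The Kleene–Craig–Vaught theorem does not solve the modal problem, since Hughes's condition is already a single sentence. The closest predecessors of our work are Tarski's relation algebras with pairing [TG] and Sain's finite algebraization of first-order logic [Sai]. These calculi operate on sets of pairs or sequences over a model. Within modal logic, Nonnengart [No] used auxiliary operators to transform frame conditions without changing their logic.

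We show that every first-order condition has a Sahlqvist axiom once a single relation is added to its infinite frames (Theorem 8). The points and the original relations stay as they are. We obtain the following exact descriptions, where a *fragment* of a logic consists of its theorems in some of the modalities.

| The fragments of | are exactly |
|---|---|
| logics axiomatized by Sahlqvist formulas | the elementarily determined logics |
| logics axiomatized by one Sahlqvist formula | the logics of recursively enumerable first-order theories |
| finitely axiomatizable logics | the recursively enumerable logics |

The first two rows (Corollary 9) form a converse of the Sahlqvist completeness theorem. The third is Theorem 19. The second class is strictly smaller than the intersection of the other two (Theorem 20). We also determine the exact complexity of Kikot's question in the original language (Theorem 18).

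The main observation is that Sahlqvist implications can serve as rewriting rules for terms whose leaves are points of the frame. Finitely many rules enumerate the relevant first-order sentences and evaluate them. The idea of axiomatizing an evaluator comes from [Kl, CV].

All logics below are normal, all signatures are countable, and "r.e." means recursively enumerable.

## 2. Quasi-modal sentences

Fix a finite nonempty set $\Lambda$. The language $\mathcal{ML}_\Lambda$ has unary modalities $\Diamond_\lambda,\Box_\lambda$ and is interpreted in frames $F=(W,(R_\lambda)_{\lambda\in\Lambda})$. If $L'$ is a logic in a language with more modalities, its *$\Lambda$-fragment* is $L'\cap\mathcal{ML}_\Lambda$.

A *theory* is a set $T$ of first-order sentences in a signature containing equality, the symbols $R_\lambda$, and possibly other symbols. We write $\mathrm{Log}(T)$ for the set of $\mathcal{ML}_\Lambda$-formulas valid in all models of $T$. Such logics are called *elementarily determined*. By Lemma 3 below, the other symbols do not affect this notion. If $T$ is r.e., then so is $\mathrm{Log}(T)$, by the standard translation.

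**Definition 1.** A *plain implication* is a formula $A\to B$ in which $A$ and $B$ are built from variables and variable-free formulas, $A$ using $\land,\lor$ and diamonds, and $B$ using $\land,\lor$, diamonds and boxes.

Conjunctions of plain implications are Sahlqvist formulas. Every generalized Sahlqvist formula is canonical and has a computable first-order correspondent [Sah, GV]. So for a set $\Gamma$ of such formulas, $\mathbf K+\Gamma$ is the logic of the frames validating $\Gamma$.

As in [Ki1], $(\forall y\triangleright_\lambda x)$ and $(\exists y\triangleright_\lambda x)$ denote quantifiers over the $R_\lambda$-successors of $x$. Here $x$ and $y$ are distinct variables.

**Definition 2.** A formula is *positive restricted* if it is built from $\top$, $\bot$, $x=y$ and $xR_\lambda y$ using $\land,\lor$ and restricted quantifiers. A *quasi-modal sentence* has the form $\forall x\,\alpha(x)$ with $\alpha$ positive restricted. The set of quasi-modal consequences of $T$ is denoted by $T^+$.

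By induction, positive restricted formulas are invariant under generated subframes and preserved by p-morphisms. So quasi-modal sentences are preserved under generated subframes, p-morphic images and disjoint unions. The local correspondent of a Sahlqvist formula is a Kracht formula [Kr], and hence can be written as a positive restricted formula.

The next lemma is due to van Benthem and Goldblatt [vB, Go2]. We include a proof.

**Lemma 3.** $\mathrm{Log}(T^+)=\mathrm{Log}(T)$.

*Proof.* The inclusion $\subseteq$ is clear. Suppose that $\phi\in\mathrm{Log}(T)$, $F\models T^+$, and $\phi$ is false at $w$ under a valuation $\theta$. We may assume that $(F,\theta)$ is $\omega$-saturated. The set
$$T\cup\{\neg\alpha(x):\alpha\text{ is positive restricted and }F\not\models\alpha[w]\}$$
is consistent. Otherwise $T^+$ would contain a sentence $\forall x(\alpha_1\lor\dots\lor\alpha_n)$ with every $\alpha_i$ false at $w$. Realize this set at a point $v$ of an $\omega$-saturated structure $G$.

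Let $I_n$ consist of the pairs $(\bar a,\bar b)\in G^n\times F^n$ such that every positive restricted formula true of $\bar a$ is true of $\bar b$. Then $(v,w)\in I_1$, and for $(\bar a,\bar b)\in I_n$ we have:

1. equalities and $R_\lambda$-atoms true of $\bar a$ are true of $\bar b$;
2. if $a_iR_\lambda a$, then $(\bar aa,\bar bb)\in I_{n+1}$ for some $b$;
3. if $b_iR_\lambda b$, then $(\bar aa,\bar bb)\in I_{n+1}$ for some $a\in R_\lambda(a_i)$.

For (2), let $\alpha$ be a finite conjunction of positive restricted formulas true of $\bar aa$. Then $(\exists y\triangleright_\lambda x_i)\alpha$ holds of $\bar a$, hence of $\bar b$, and saturation of $F$ gives $b$. For (3), let $\alpha$ be a finite disjunction of such formulas false of $\bar bb$. Then $(\forall y\triangleright_\lambda x_i)\alpha$ fails of $\bar b$, hence of $\bar a$, and saturation of $G$ gives $a$.

Properties (1)–(3) are first-order in the structure $(G,F,\theta,v,w,I_1,I_2,\dots)$, so we may pass to a countable elementary substructure. Starting with $a_1=v$ and $b_1=w$, extend the tuples so that every demand of type (2) or (3) is eventually met. Then $a_i\mapsto b_i$ is a well-defined p-morphism from a generated subframe of $G$ to $F$. Since $\phi$ is valid in $G$, it is true at $w$ under $\theta$, a contradiction. ∎

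## 3. Terms as modal formulas

**Definition 4.** Let $\Sigma$ be a finite set of function symbols. Add to the modal language a diamond $\mathsf E$ and, for each $k$-ary $f\in\Sigma$, diamonds $\langle f,0\rangle,\dots,\langle f,k\rangle$. Put
$$f(\psi_1,\dots,\psi_k):=\langle f,0\rangle\top\land\langle f,1\rangle\psi_1\land\dots\land\langle f,k\rangle\psi_k .$$

Thus every $\Sigma$-term over the propositional variables is a modal formula. When a frame is given, we also allow its points as leaves of terms, a point $w$ standing for the set $\{w\}$. A term without variables then denotes a set of points. We call it *inhabited* if this set is nonempty.

If $A\to\mathsf EB$ is valid in the frame and an instance of $A$ is inhabited, then so is the corresponding instance of $B$. This requires no assumptions on the new relations.

**Definition 5.** Let $F$ be an infinite $\Lambda$-frame. Choose injections $f^W:W^k\to W$, for $f\in\Sigma$, with pairwise disjoint ranges. For each $f$ choose a set of *admitted* tuples in $W^k$. In the resulting *standard expansion* of $F$, the relation of $\mathsf E$ is universal, and the relations of $\langle f,0\rangle$ and $\langle f,i\rangle$, $i\ge1$, are
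$$\{(f^W(\bar w),f^W(\bar w)):\bar w\text{ admitted}\},\qquad \{(f^W(\bar w),w_i):\bar w\text{ admitted}\}.$$

In a standard expansion, under any valuation,
$$z\models f(\psi_1,\dots,\psi_k)\iff z=f^W(\bar w)\text{ for an admitted }\bar w\text{ with }w_i\models\psi_i\text{ for all }i.\tag{$*$}$$
The maps $f^W$ give each term without variables a *value* in $W$. The value of a term $f(t_1,\dots,t_k)$ determines $f$ and the values of the $t_i$. We refer to this as *unique reading*.

A *rule* is a pair of terms $A\Rightarrow B$ such that no variable occurs twice in $A$ and every variable of $B$ occurs in $A$. It rewrites a ground instance of $A$ to the corresponding instance of $B$. Rules apply to whole terms only, never to proper subterms.

**Lemma 6.** *Let $C$ be an r.e. set of ground terms over a finite signature $\Delta$. One can compute a finite signature $\Sigma\supseteq\Delta$ with a unary symbol $\mathsf{out}$, a ground term $\mathsf{init}$, and finitely many rules, such that $\mathsf{out}(t)$ is reachable from $\mathsf{init}$ iff $t\in C$.*

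*Proof.* The postfix notations of the members of $C$ form an r.e. language. Take an unrestricted grammar for it, with start symbol $\sigma$. For each letter $v$ of the grammar add a unary symbol $\hat v$. For a word $u=v_1\dots v_k$ write $\hat u(r)=\hat v_1(\dots\hat v_k(r)\dots)$. Add also $\mathsf{nil}$, $\mathsf{gen}$, $\mathsf{build}$, $\mathsf{out}$ and a binary symbol $\cdot$, associated to the right.

Put $\mathsf{init}=\mathsf{gen}(\mathsf{nil},\hat\sigma(\mathsf{nil}))$. For all letters $v$, productions $u\to u'$ and $k$-ary $f\in\Delta$, take the rules
$$\begin{aligned}
\mathsf{gen}(l,\hat v(r))&\Rightarrow\mathsf{gen}(\hat v(l),r),\\
\mathsf{gen}(\hat v(l),r)&\Rightarrow\mathsf{gen}(l,\hat v(r)),\\
\mathsf{gen}(l,\hat u(r))&\Rightarrow\mathsf{gen}(l,\widehat{u'}(r)),\\
\mathsf{gen}(\mathsf{nil},r)&\Rightarrow\mathsf{build}(r,\mathsf{nil}),\\
\mathsf{build}(\hat f(r),\,a_k\cdot\ldots\cdot a_1\cdot e)&\Rightarrow\mathsf{build}(r,\,f(a_1,\dots,a_k)\cdot e),\\
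\mathsf{build}(\mathsf{nil},\,a\cdot\mathsf{nil})&\Rightarrow\mathsf{out}(a).
\end{aligned}$$
A term $\mathsf{gen}(l,r)$ is reachable iff the reverse of the word spelled by $l$, followed by the word spelled by $r$, is derivable in the grammar. The last three rules run the usual stack parser on a derivable word. They end with $\mathsf{out}(t)$ iff that word is the postfix notation of $t$. ∎

## 4. Sahlqvist axioms with a hidden modality

**Definition 7.** Let $T$ be a theory in the signature $(R_\lambda)_{\lambda\in\Lambda}$, and let $\Gamma$ be a set of formulas with additional modalities. We say that $\Gamma$ *presents* $T$ if

- the $\Lambda$-reduct of every frame validating $\Gamma$ is a model of $T$, and
- every infinite model of $T$ has an expansion, on the same set of points, that validates $\Gamma$.

Our main result is the following.

**Theorem 8.** *For every theory $T$ there is a set $\Gamma$ of Sahlqvist formulas in one propositional variable, with one additional modality $\blacklozenge$, such that*

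*(a) $\Gamma$ presents $T^+$;*

*(b) $\mathrm{Log}(T)$ is the $\Lambda$-fragment of $\mathbf K+\Gamma$.*

*If $T$ is r.e., and in particular if $T$ is a single sentence, then $\Gamma$ can be taken to be a single formula.*

**Corollary 9.** *For a logic $L$ in $\mathcal{ML}_\Lambda$ the following are equivalent:*

1. *$L=\mathrm{Log}(T)$ for some theory $T$;*
2. *$L$ is a fragment of $\mathbf K+\Gamma$ for a set $\Gamma$ of generalized Sahlqvist formulas;*
3. *$L$ is a fragment of $\mathbf K+\Gamma$ for a set $\Gamma$ of one-variable Sahlqvist formulas with one additional modality.*

*They remain equivalent if $T$ is required to be r.e. and $\Gamma$ finite.*

*Proof.* Theorem 8 gives (1)⇒(3), and (3)⇒(2) is trivial. For (2)⇒(1), let $T$ consist of the correspondents of the formulas in $\Gamma$. ∎

On the side of correspondence, Kracht formulas now cover every modally definable first-order sentence. In fact three of the four Goldblatt–Thomason conditions suffice.

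**Corollary 10.** *Let $\alpha$ be a sentence about $\Lambda$-frames preserved under generated subframes, p-morphic images and disjoint unions. There is a Kracht formula $\kappa(x)$ with one additional binary relation $S$ such that $\alpha$ is equivalent to $\exists S\,\forall x\,\kappa(x)$ on infinite frames.*

*Proof.* A sentence with these preservation properties is equivalent to a quasi-modal sentence [vB, Go1]. So $\{\alpha\}^+$ is equivalent to $\alpha$. Apply Theorem 8(a) and take the local correspondent. ∎

**Example 11.** For Hughes's condition a short formula works:
$$\blacklozenge\top\land(\blacklozenge p\to\Diamond(p\land\Diamond p)).$$
The hidden relation selects reflexive successors. Without it, the logic has neither a finite nor a canonical axiomatization [Hu, Ki2].

Products of three frames are, up to isomorphism, the reducts of the models of one sentence: add the three relations "to have the same $i$-th coordinate". So $\mathbf K^3$ and $\mathbf{S5}^3$ are fragments of four-modal logics, each axiomatized by one Sahlqvist formula in one variable. By [HHK], no logic between $\mathbf K^3$ and $\mathbf{S5}^3$ is itself finitely axiomatizable.

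The next three sections prove Theorem 8.

## 5. Evaluation of quasi-modal sentences

*Codes* are the ground terms generated by the left column of the table below, where $\underline i=\mathsf s^i(\mathsf 0)$. The right column defines when a code is *true* on a finite sequence $\bar a=(a_0,\dots,a_{n-1})$ of points of a frame. If the clause mentions an entry $a_0$, $a_1$ or $a_i$ that does not exist, the code counts as true.

| Code | True on $\bar a$ iff |
|---|---|
| $\mathsf{top}$, $\mathsf{bot}$ | always, never |
| $\mathsf{eq}$, $\mathsf r_\lambda$ | $a_0=a_1$, $\;a_0R_\lambda a_1$ |
| $\mathsf{and}(c,c')$, $\mathsf{or}(c,c')$ | both of $c,c'$ are true on $\bar a$, at least one is |
| $\mathsf{ex}(c)$ | $c$ is true on $(b,\bar a)$ for some $b$ |
| $\mathsf{all}_\lambda(c)$ | for every $b\in R_\lambda(a_0)$, $c$ is true on $\bar a$ with its first entry replaced by $b$ |
| $\mathsf{pick}(\underline i,c)$ | $c$ is true on $(a_i,\bar a)$ |

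Every positive restricted formula $\alpha(x_0,\dots,x_{n-1})$ has a computable code $\ulcorner\alpha\urcorner$ true on the same $n$-tuples. Constants and connectives are coded directly, and
$$\begin{aligned}
\ulcorner x_iR_\lambda x_j\urcorner&=\mathsf{pick}(\underline j,\mathsf{pick}(\underline{i+1},\mathsf r_\lambda)),\quad\text{and likewise for equality},\\
\ulcorner(\forall y\triangleright_\lambda x_i)\beta\urcorner&=\mathsf{pick}(\underline i,\mathsf{all}_\lambda(\ulcorner\beta\urcorner)),\\
\ulcorner(\exists y\triangleright_\lambda x_i)\beta\urcorner&=\mathsf{ex}(\ulcorner x_iR_\lambda y\land\beta\urcorner).
\end{aligned}$$
In the last two lines $y$ is taken fresh, and the inner formula is coded for the list $y,x_0,\dots,x_{n-1}$.

Write $[\bar a]=a_0\cdot\ldots\cdot a_{n-1}\cdot\mathsf{nil}$. Add a binary symbol $\mathsf{ev}$ and a 4-ary symbol $\mathsf{find}$. Let $\mathrm{Ev}$ be the following finite set of plain implications, in which $p,q,e,e',n,x,y$ are propositional variables:
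$$\begin{aligned}
&\text{(E1)}&\mathsf{ev}(\mathsf{bot},e)&\to\bot\\
&\text{(E2)}&\mathsf{ev}(\mathsf{eq},x\cdot y\cdot e)&\to\mathsf E(x\land y)\\
&\text{(E3)}&\mathsf{ev}(\mathsf r_\lambda,x\cdot y\cdot e)&\to\mathsf E(x\land\Diamond_\lambda y)\\
&\text{(E4)}&\mathsf{ev}(\mathsf{and}(p,q),e)&\to\mathsf E\,\mathsf{ev}(p,e)\land\mathsf E\,\mathsf{ev}(q,e)\\
&\text{(E5)}&\mathsf{ev}(\mathsf{or}(p,q),e)&\to\mathsf E\,\mathsf{ev}(p,e)\lor\mathsf E\,\mathsf{ev}(q,e)\\
&\text{(E6)}&\mathsf{ev}(\mathsf{ex}(p),e)&\to\mathsf E\,\mathsf{ev}(p,\top\cdot e)\\
&\text{(E7)}&\mathsf{ev}(\mathsf{all}_\lambda(p),(\Diamond_\lambda x)\cdot e)&\to\mathsf E\,\mathsf{ev}(p,x\cdot e)\\
&\text{(E8)}&\mathsf{ev}(\mathsf{pick}(n,p),e)&\to\mathsf E\,\mathsf{find}(n,e,p,e)\\
&\text{(E9)}&\mathsf{find}(\mathsf s(n),x\cdot e',p,e)&\to\mathsf E\,\mathsf{find}(n,e',p,e)\\
&\text{(E10)}&\mathsf{find}(\mathsf 0,x\cdot e',p,e)&\to\mathsf E\,\mathsf{ev}(p,x\cdot e).
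\end{aligned}$$

**Lemma 12.** *In any frame validating $\mathrm{Ev}$, if $c$ is a code and $\mathsf{ev}(c,[\bar a])$ is inhabited, then $c$ is true on $\bar a$.*

*Proof.* Use induction on $c$. We may assume that the entries mentioned in the clause for $c$ exist.

The case $\mathsf{top}$ is trivial, and (E1) excludes $\mathsf{bot}$. For $\mathsf{eq}$ and $\mathsf r_\lambda$ use (E2) and (E3) with $x=\{a_0\}$ and $y=\{a_1\}$. For $\mathsf{and}$ and $\mathsf{or}$ use (E4) and (E5).

Let $c=\mathsf{ex}(c')$. By (E6), $\mathsf{ev}(c',\top\cdot[\bar a])$ is true somewhere. Diamonds distribute over unions, so $\mathsf{ev}(c',b\cdot[\bar a])$ is inhabited for some point $b$.

Let $c=\mathsf{all}_\lambda(c')$ and $a_0R_\lambda b$. Then $\{a_0\}\subseteq\Diamond_\lambda\{b\}$. By monotonicity and (E7), $\mathsf{ev}(c',[b,a_1,\dots,a_{n-1}])$ is inhabited.

Let $c=\mathsf{pick}(\underline i,c')$. Apply (E8), then (E9) $i$ times, then (E10). This shows that $\mathsf{ev}(c',a_i\cdot[\bar a])$ is inhabited.

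In the last three cases the induction hypothesis for $c'$ finishes the argument. ∎

**Lemma 13.** *The set $\mathrm{Ev}$ is valid in a standard expansion with the following admitted tuples:*

- *for $\mathsf{ev}$, the values of $(c,[\bar a])$, where $c$ is a code true on $\bar a$;*
- *for $\mathsf{find}$, the values of $(\underline i,[\bar b],c,[\bar a])$, where $c$ is a code and either $b_i$ does not exist or $c$ is true on $(b_i,\bar a)$;*
- *for the other symbols occurring in $\mathrm{Ev}$, all tuples.*

*Proof.* Suppose that an antecedent is true at $z$. By $(*)$ and unique reading, $z$ is the value of an admitted $\mathsf{ev}$-term or $\mathsf{find}$-term of the displayed shape. Each variable is true at the value of the subterm in its position, except that in (E7) it is $\Diamond_\lambda x$ that is true at $a_0$.

For (E1) this is impossible. For (E2) and (E3), the point $a_0$ witnesses the consequent. For (E4)–(E6) and (E8), the truth clause for the code gives the admitted terms required by the consequent. For (E9) and (E10), they are given by the definition of the tuples admitted for $\mathsf{find}$.

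For (E7), the code is $\mathsf{all}_\lambda(c')$, and $x$ is true at some $b\in R_\lambda(a_0)$. Then $\mathsf{ev}(c',[b,a_1,\dots,a_{n-1}])$ is admitted.

In each case, $(*)$ shows that the value of the new term satisfies the formula under $\mathsf E$, and $\mathsf E$ is universal. ∎

**Lemma 14.** *Every set $T$ of quasi-modal sentences is presented by a set $\Gamma_0\cup\Gamma_1$ of plain implications with finitely many modalities, where $\Gamma_0$ is finite and $\Gamma_1$ uses only one variable. If $T$ is r.e., one can take $\Gamma_1=\emptyset$.*

*Proof.* Let $C=\{\ulcorner\alpha\urcorner:\forall x_0\,\alpha\in T\}$. Put $\Gamma_0=\mathrm{Ev}$ and
$$\Gamma_1=\{x\to\mathsf E\,\mathsf{ev}(c,x\cdot\mathsf{nil}):c\in C\}.$$
In a frame validating these formulas, $\mathsf{ev}(c,[w])$ is inhabited for every $c\in C$ and every point $w$. By Lemma 12 the reduct satisfies $T$. Conversely, for an infinite model of $T$, the expansion of Lemma 13 admits all the terms $\mathsf{ev}(c,[w])$ with $c\in C$, so it validates $\Gamma_1$ too.

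If $T$ is r.e., apply Lemma 6 to $C$ and add a binary symbol $\mathsf{run}$. Drop $\Gamma_1$ and add to $\Gamma_0$ the formulas
$$\begin{gathered}
x\to\mathsf E\,\mathsf{run}(\mathsf{init},x),\\
\mathsf{run}(A,x)\to\mathsf E\,\mathsf{run}(B,x)\quad\text{for each rule }A\Rightarrow B,\\
\mathsf{run}(\mathsf{out}(p),x)\to\mathsf E\,\mathsf{ev}(p,x\cdot\mathsf{nil}),
\end{gathered}$$
where $x$ does not occur in the rules. In any frame validating them, $\mathsf{run}(t,w)$ is inhabited for every reachable $t$ and every point $w$. Hence so is $\mathsf{ev}(c,[w])$ for $c\in C$, and the reduct satisfies $T$.

For the converse, extend the expansion of Lemma 13 as follows. For $\mathsf{run}$, admit the values of the pairs $(t,w)$ with $t$ reachable and $w\in W$. For the symbols of Lemma 6, admit all tuples. The first formula is clearly valid, and the last is valid because $\mathsf{out}(t)$ is reachable only for $t\in C$.

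Suppose that the value of a reachable term $t$ satisfies $A$. No variable is repeated in $A$. So by $(*)$ and unique reading, $t$ is an instance of $A$, and each variable is true at the value of the term substituted for it. The corresponding instance of $B$ is reachable, and its value satisfies $B$. Thus the remaining formulas are valid. ∎

## 6. One variable and one modality

**Lemma 15.** *Every quasi-modal sentence, over any finite set of relations, is presented by finitely many plain implications in one variable.*

*Proof.* Let the sentence be $\forall x_1\alpha$, with variables $x_1,\dots,x_m$. Rewrite each $(\exists x_j\triangleright_\lambda x_i)\gamma$ as $\exists x_j(x_iR_\lambda x_j\land\gamma)$. Introduce new relations $U$, $V_i$ and $N_i$ for $i\le m$, and $C_\beta$ for each subformula $\beta$ of $\alpha$. Put $c_\beta=\langle C_\beta\rangle\top$. Take the axioms
$$p\to\langle U\rangle\Big(c_\alpha\land\bigwedge_i\langle V_i\rangle p\Big),\qquad \langle V_i\rangle p\to[N_j]\langle V_i\rangle p\quad(i\ne j),$$
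and one axiom for each subformula $\beta$ other than $\top$:

| $\beta$ | Axiom |
|---|---|
| $\bot$ | $c_\beta\to\bot$ |
| $x_i=x_j$ | $c_\beta\land\langle V_j\rangle p\to[V_i]p$ |
| $x_iR_\lambda x_j$ | $c_\beta\land\langle V_j\rangle p\to[V_i]\Diamond_\lambda p$ |
| $\gamma\land\delta$ | $c_\beta\to c_\gamma\land c_\delta$ |
| $\gamma\lor\delta$ | $c_\beta\to c_\gamma\lor c_\delta$ |
| $\exists x_j\gamma$ | $c_\beta\to\langle N_j\rangle(c_\gamma\land\langle V_j\rangle\top)$ |
| $(\forall x_j\triangleright_\lambda x_i)\gamma$ | $c_\beta\land\langle V_i\rangle\Diamond_\lambda p\to\langle N_j\rangle(c_\gamma\land\langle V_j\rangle p)$ |

In a frame validating these axioms, say that $z$ *carries* $\bar a\in W^m$ if $zV_ia_i$ for all $i$. Suppose that $z$ carries $\bar a$, $zN_jz'$ and $z'V_jb$. By the second displayed axiom, $z'$ carries $\bar a$ with its $j$-th entry replaced by $b$.

It follows by induction on $\beta$ that if $c_\beta$ holds at a point carrying $\bar a$, then $\beta$ is true of $\bar a$. For atoms, evaluate $p$ as $\{a_j\}$. For the universal quantifier, evaluate $p$ as $\{b\}$, for each $b\in R_\lambda(a_i)$. The other cases are immediate. By the first displayed axiom, every tuple $(a,\dots,a)$ is carried by a point satisfying $c_\alpha$. So $\forall x_1\alpha$ holds.

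Conversely, given an infinite model of the sentence, identify $W$ with $W^m$ by a bijection. Let $V_i$ be the $i$-th projection, let $N_j$ relate tuples that agree outside coordinate $j$, let $U$ be universal, and let $C_\beta$ be the identity on the tuples satisfying $\beta$. All the axioms are then valid. ∎

Let $S$ be the relation of $\blacklozenge$, and $\blacksquare$ the dual box. A *program* is built from the $R_\lambda$, $S$ and tests $\chi?$, with $\chi$ variable-free, using union and composition "$;$" (read from left to right). A program $\pi$ defines a relation and, as in dynamic logic, compound modalities $\langle\pi\rangle$ and $[\pi]$. Replacing modalities by compound ones turns a plain implication into a plain implication with the same variables.

The next proof combines the markers of Thomason's simulation (see [KW]) with Banach's way of generating many functions from two [Ba].

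**Lemma 16.** *For each $m$ one can compute programs $\pi_1,\dots,\pi_m$ with the following property. Let $F$ be an infinite frame with points $d\ne h$ such that $dR_\lambda h$ for some $\lambda$. For any binary relations $Q_1,\dots,Q_m$ on $W$ there is a relation $S$ such that each $\pi_i$ defines $Q_i$ in $(F,S)$, and $d$ is the only point without $S$-successors.*

*Proof.* Split $W\setminus\{d,h\}$ into sets $X,Y$ of cardinality $|W|$, and take a bijection $g:X\to Y$. For relations $G,H$ on $X$, to be chosen below, put
$$S=\{(h,d)\}\cup(\{h\}\times X)\cup(X\times\{h\})\cup g\cup g^{-1}\cup G\cup(g^{-1};H;g).$$
The four *parts* $\{d\},\{h\},X,Y$ are defined by $\blacksquare\bot$, $\blacklozenge\blacksquare\bot$, $\blacklozenge\blacklozenge\blacksquare\bot$ and the negation of their disjunction. So fixed programs define the restriction of $S$ between any two parts, and hence define $G$ and $H$. The relation $\{(d,h)\}$ is defined by
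$$(\blacksquare\bot)?\ ;\ \bigcup_\lambda R_\lambda\ ;\ (\blacklozenge\blacksquare\bot)?\,.$$

For the four parts $P$, let $\iota_P\subseteq P\times X$ be $\{d\}\times X$, $\{h\}\times X$, $\mathrm{id}_X$ and $g^{-1}$ respectively. Fixed programs define these relations and their converses. Since $\iota_P;\iota_P^{-1}=\mathrm{id}_P$, every relation $Q$ on $W$ satisfies
$$Q=\bigcup_{P,P'}\iota_P;\big(\iota_P^{-1};Q;\iota_{P'}\big);\iota_{P'}^{-1}.$$
The relations in parentheses lie in $X\times X$. It therefore suffices to obtain $16m$ given relations $C_1,\dots,C_{16m}$ on $X$ as fixed compositions of $G$ and $H$.

Identify $X$ with $\omega\times X'$, where $|X'|=|X|$. Let $G$ be the map $(n,z)\mapsto(n+1,z)$, and take an injection $j:X\to\{0\}\times X'$. The maps $e_n=j;G^n;j$ are injections with pairwise disjoint ranges inside $\{0\}\times X'$. Put
$$H=(G^{-1};j)\cup\bigcup_{n=1}^{16m}(e_n^{-1};C_n).$$
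The domain of $G^{-1};j$ is the complement of $\{0\}\times X'$. Hence $G;H=j$ and $e_n;H=C_n$. So $C_n=G;H;G^{n+1};H;H$. ∎

## 7. Proof of the theorem

Apply Lemma 14 to $T^+$, which is r.e. if $T$ is. The finite set $\Gamma_0$ corresponds to a quasi-modal sentence in the enlarged signature. By Lemma 15 this sentence is presented by a finite set $\Gamma_2$. Then $\Gamma_1\cup\Gamma_2$ presents $T^+$. It consists of plain implications in one variable $p$ and uses finitely many new relations $Q_1,\dots,Q_m$.

Replace the modalities of each $Q_i$ by those of the program $\pi_i$ from Lemma 16, and call the result $\Gamma_3$. A frame $(F,S)$ validates $\Gamma_3$ iff $F$, expanded by the relations that the $\pi_i$ define, validates $\Gamma_1\cup\Gamma_2$. In that case $F\models T^+$.

It remains to accommodate frames whose only edges are loops. For $M\subseteq\Lambda$, consider the one-point frame with an $R_\lambda$-loop exactly for $\lambda\in M$. Let $\mathcal M$ be the set of those $M$ for which this frame satisfies $T^+$. Put
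$$Z=\blacksquare\bot\land\bigwedge_\lambda\Box_\lambda\blacksquare\bot .$$
Let $\Gamma$ consist of the following plain implications:

1. $\neg Z\land A\to B$, for each $A\to B$ in $\Gamma_3$;
2. $\Diamond Z\to Z$ and $\Diamond\neg Z\to\neg Z$, for each diamond $\Diamond$, including $\blacklozenge$;
3. $Z\land p\to\bigvee_{M\in\mathcal M}\Big(\bigwedge_{\lambda\in M}(\Diamond_\lambda p\land\Box_\lambda p)\land\bigwedge_{\lambda\notin M}\Box_\lambda\bot\Big)$.

If $T$ is r.e., then $\Gamma$ is finite and we take its conjunction.

*Proof of (a).* By (2), a frame validating $\Gamma$ is the disjoint union of the part where $Z$ is false and the part where $Z$ is true. The first part validates $\Gamma_3$, so its reduct satisfies $T^+$. In the second part, (3) with $p$ true at a single point shows that each point generates a one-point model of $T^+$. So the whole reduct satisfies $T^+$.

Conversely, let $F$ be an infinite model of $T^+$. If $dR_\lambda h$ for some $\lambda$ and some $d\ne h$, expand $F$ to a frame for $\Gamma_1\cup\Gamma_2$ and choose $S$ by Lemma 16. Then $\Gamma_3$ is valid and $Z$ is false everywhere, so $\Gamma$ is valid. Otherwise each point of $F$ generates a one-point model of $T^+$. Take $S=\emptyset$. Then $Z$ is true everywhere, and again $\Gamma$ is valid.

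*Proof of (b).* Let $\phi\in\mathrm{Log}(T)$. By Lemma 3 and (a), $\phi$ is valid in all frames for $\Gamma$. By the Sahlqvist theorem, $\phi\in\mathbf K+\Gamma$.

Now let $\phi\in\mathcal{ML}_\Lambda$ be refuted in a model of $T$. The disjoint union of infinitely many copies of its $\Lambda$-reduct refutes $\phi$ and satisfies $T^+$. By (a) it expands to a frame for $\Gamma$. So $\phi\notin\mathbf K+\Gamma$. ∎

For r.e. $T$, the proof computes $\Gamma$ from an enumeration of $T$ and the finite set $\mathcal M$.

The theorem reduces Fine's canonicity theorem, in Goldblatt's stronger form [Fi, Go2], to that of Sahlqvist. We record this known result for use below.

**Corollary 17.** *The canonical frame of every logic containing $\mathrm{Log}(T)$ satisfies $T^+$. So does every finite frame validating $\mathrm{Log}(T)$.*

*Proof.* The canonical frame of $\mathbf K+\Gamma$ validates $\Gamma$, so its reduct satisfies $T^+$. By (b), the map $u\mapsto u\cap\mathcal{ML}_\Lambda$ is a p-morphism from this reduct onto the canonical frame of $\mathrm{Log}(T)$. The frames in the statement are isomorphic to generated subframes of the latter. ∎

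## 8. Finite axiomatizability

We first return to the question of [Ki1] with no hidden modality allowed.

**Theorem 18.** *The set of first-order sentences in two binary relations whose bimodal logic is finitely axiomatizable is $\Sigma^0_3$-complete. The same holds for axiomatizability by one Sahlqvist formula, or by one generalized Sahlqvist formula.*

*Proof.* Equality of two r.e. sets is $\Pi^0_2$. So the existence of a suitable $\phi$ with $\mathrm{Log}(\alpha)=\mathbf K+\phi$ is $\Sigma^0_3$.

For hardness, start with one relation $R$ and the axioms $p\to\Box\Diamond p$ and $\Diamond\Diamond p\to p\lor\Diamond p$. Their frames are the disjoint unions of *clusters*, in which any two distinct points are related. Put $\Diamond^*\psi=\psi\lor\Diamond\psi$ and, for $n\ge1$,
$$\kappa_n:\quad\bigwedge_{i\le n}\Diamond^*p_i\ \to\ \bigvee_{i<j\le n}\Diamond^*(p_i\land p_j)\ \lor\ \Diamond^*\bigwedge_{i\le n}\Diamond p_i .$$
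This plain implication says that any $n$ distinct points of a cluster have a common neighbour. A cluster refutes it iff the cluster has exactly $n$ points, all irreflexive.

Let $X_e$ be the $e$-th r.e. set of positive integers, with $1$ added. The set of $e$ for which $X_e$ is cofinite is $\Sigma^0_3$-complete [So]. Let $T_e$ consist of the quasi-modal correspondents of the two axioms and of the $\kappa_n$ with $n\in X_e$. Its only one-point model is the reflexive point. So we can compute the formula $\phi_e$ that Theorem 8 assigns to $T_e$. Let $\alpha_e$ be the conjunction of the correspondent of $\phi_e$ with $\forall x\exists y(xRy\land yRy)$.

We claim that the bimodal logic of $\alpha_e$ is
$$L_e=\mathbf K+\phi_e+\{\kappa_n:n\ge1\}.$$
A model of $\alpha_e$ is a union of $R$-clusters, each with a reflexive point, so it validates $L_e$. Conversely, the canonical frame of $L_e$ validates $L_e$. If $D$ is one of its clusters, the sets $R(y)$, $y\in D$, are closed in the Stone topology. By the $\kappa_n$ they have the finite intersection property. A point in their intersection belongs to $D$, is reflexive, and is seen by every point of $D$. So the canonical frame satisfies $\alpha_e$, and the claim follows.

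By Theorem 8(b), $\mathbf K+\phi_e$ contains $\kappa_n$ for all $n\in X_e$. So if $X_e$ is cofinite, then $L_e$ is axiomatized by one Sahlqvist formula.

If $n\notin X_e$, the disjoint union of infinitely many irreflexive $n$-point clusters satisfies $T_e$. By Theorem 8(a) it expands to a frame for $\phi_e$. This frame refutes $\kappa_n$ and validates every other $\kappa_m$. So if $X_e$ is not cofinite, no finite subset of the displayed axioms suffices, and $L_e$ is not finitely axiomatizable. ∎

In particular, no r.e. class of sentences describes finite axiomatizability up to logical equivalence. With hidden modalities, on the other hand, there is a simple criterion. It covers all logics, including Kripke incomplete ones.

**Theorem 19.** *A logic $L$ in $\mathcal{ML}_\Lambda$ is a fragment of a finitely axiomatizable logic iff it is r.e.*

*Proof.* "Only if" is clear. Let $L$ be r.e. We may assume that it is consistent. Take $\bot,\to,\Diamond_\lambda$ as primitive, and code modal formulas by ground terms:
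$$\ulcorner p_i\urcorner=\mathsf{var}(\underline i),\quad\ulcorner\bot\urcorner=\mathsf{bot},\quad\ulcorner\psi\to\chi\urcorner=\mathsf{imp}(\ulcorner\psi\urcorner,\ulcorner\chi\urcorner),\quad\ulcorner\Diamond_\lambda\psi\urcorner=\mathsf{dia}_\lambda(\ulcorner\psi\urcorner).$$
Apply Lemma 6 to the codes of the members of $L$, obtaining a signature $\Sigma$ and rules. Use the modalities of Definition 4 for $\Sigma$ and a new unary symbol $\mathsf{run}$, and three more modalities $P,N,U$. Let $\mathrm{Cor}$ be the conjunction of the following formulas, over all $\lambda$:
$$\begin{gathered}
\Box_\lambda q,\qquad\mathsf{bot}\to\neg p,\\
\mathsf{imp}(\top,\top)\to\mathsf{imp}(q,q)\land\big(p\leftrightarrow(\langle\mathsf{imp},1\rangle p\to\langle\mathsf{imp},2\rangle p)\big),\\
\mathsf{dia}_\lambda(\top)\to\mathsf{dia}_\lambda(q)\land\big(p\leftrightarrow\langle\mathsf{dia}_\lambda,1\rangle\Diamond_\lambda p\big).
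\end{gathered}$$
Let $L'$ have the following finitely many axioms, where $[\mathsf E]$ is the dual of $\mathsf E$:

- (H1) $\langle P\rangle p\leftrightarrow[P]p$ and $\langle P\rangle\Diamond_\lambda p\leftrightarrow\Diamond_\lambda\langle P\rangle p$;
- (H2) $\langle f,i\rangle p\to[f,i]p$, $\ \langle f,i\rangle\Box_\lambda p\to\Box_\lambda\langle f,i\rangle p$, and $\neg(\langle f,0\rangle\top\land\langle g,0\rangle\top)$ for $f\ne g$;
- (H3) $\langle P\rangle p\to[f,i]\langle P\rangle p$ and $\langle P\rangle p\to[\mathsf E]\langle P\rangle p$;
- (H4) $p\to\langle N\rangle(\mathsf{run}(\mathsf{init})\land\langle P\rangle p)$, and $\mathsf{run}(A)\to\mathsf E\,\mathsf{run}(B)$ for each rule $A\Rightarrow B$;
- (H5) $[U](q\to\mathrm{Cor})\land\mathsf{run}(\mathsf{out}(q))\to\mathsf{run}(\mathsf{out}(p))$.

*The fragment of $L'$ is contained in $L$.* Let $X$ be the canonical general frame of $L$. Let $\mathcal T$ consist of the ground $\Sigma$-terms and the terms $\mathsf{run}(t)$ with $t$ reachable. On $\mathcal T^\omega\times X$, let $R_\lambda$ act on the second coordinate and let $U$ be universal. The other relations act only on the sequence:

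- $P$ deletes its first entry, and $N$ prefixes $\mathsf{run}(\mathsf{init})$;
- if the first entry is $f(t_1,\dots,t_k)$, then $\langle f,0\rangle$ keeps it and $\langle f,i\rangle$ replaces it by $t_i$;
- $\mathsf E$ replaces a first entry $\mathsf{run}(t)$ by $\mathsf{run}(t')$, whenever $t$ rewrites to $t'$ in one step.

Call a set admissible if its section over each sequence is admissible in $X$. The relations on sequences are finitely branching, so this is a general frame. It refutes every $\mathcal{ML}_\Lambda$-formula outside $L$, and it validates (H1)–(H4) by construction.

For (H5), suppose that $q\to\mathrm{Cor}$ holds everywhere. Fix a sequence $u$. Let $\theta(p_i)$ be the section of $p$ over the sequence $\ulcorner p_i\urcorner u$. By induction on $\chi$, using the clauses of $\mathrm{Cor}$: if $q$ holds at $(\ulcorner\chi\urcorner u,x)$, then $p$ holds there iff $\chi$ is true at $x$ under $\theta$. Now a first entry $\mathsf{run}(\mathsf{out}(t))$ occurs only when $t=\ulcorner\psi\urcorner$ with $\psi\in L$. Such a $\psi$ is true everywhere under the admissible valuation $\theta$. This proves (H5).

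*Every $\psi\in L$ belongs to $L'$.* We reason in $L'$ and write $\chi'$ for $\langle P\rangle\chi$. By (H1), the prime commutes with the Boolean connectives and with $\Diamond_\lambda$. By (H3), applied to $\chi$ and $\neg\chi$, the truth value of $\chi'$ is unchanged along $\langle f,i\rangle$ and $\mathsf E$. By (H2) and induction on terms, distinct ground terms are incompatible, and $t\to\Box_\lambda t$ is provable for each ground term $t$.

With $\chi$ ranging over the subformulas of $\psi$, substitute
$$q:=\bigvee_\chi\ulcorner\chi\urcorner,\qquad p:=\bigvee_\chi(\ulcorner\chi\urcorner\land\chi').$$
Then $\ulcorner\chi\urcorner$ implies $p\leftrightarrow\chi'$. The modalities $\langle f,i\rangle$ are functional. So $\ulcorner\chi_1\to\chi_2\urcorner$ implies $\langle\mathsf{imp},i\rangle p\leftrightarrow\chi_i'$ for $i=1,2$, and $\ulcorner\Diamond_\lambda\chi\urcorner$ implies $\langle\mathsf{dia}_\lambda,1\rangle\Diamond_\lambda p\leftrightarrow(\Diamond_\lambda\chi)'$. Hence $q\to\mathrm{Cor}$ is provable.

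By necessitation, (H5) and functionality, $\mathsf{run}(\mathsf{out}(\ulcorner\psi\urcorner))$ implies $\mathsf{run}(\mathsf{out}(\ulcorner\psi\urcorner\land p))$, and hence implies $\psi'$. On the other hand, (H3) and (H4) give, for some $n$,
$$\neg\psi\to\langle N\rangle\mathsf E^n\big(\mathsf{run}(\mathsf{out}(\ulcorner\psi\urcorner))\land\neg\psi'\big).$$
The consequent is refutable, so $\psi\in L'$. ∎

One might expect an r.e. elementarily determined logic to be a fragment of a logic that is both Sahlqvist and finitely axiomatizable. This fails, so the hypothesis on $T$ in the finite case of Corollary 9 cannot be moved to $L$. We use Erdős graphs in the manner of [GHV].

**Theorem 20.** *There is an r.e. elementarily determined bimodal logic that differs from $\mathrm{Log}(T)$ for every r.e. theory $T$.*

*Proof.* Put
$$c_e=\Diamond_2^e\top\land\Box_2^{e+1}\bot,\qquad h_k=\neg\Box_1\bigvee_{1\le i\le k}(p_i\land\Box_1\neg p_i).$$
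The $c_e$ are pairwise incompatible. The formula $h_k$ is valid at $x$ iff the graph $(R_1(x),R_1)$ is not $k$-colourable. For a finite graph $G$, let $\tau(e,G)$ say that $G$ maps homomorphically into $(R_1(x),R_1)$ whenever $x$ satisfies $c_e$. This can be written as a quasi-modal sentence.

Let $F(e,G)$ consist of an $R_2$-path $x_e,\dots,x_0$ and a copy of $G$ under $R_1$. The point $x_e$ sees all vertices of $G$ by $R_1$, the other $x_i$ have $R_1$-loops, and the vertices of $G$ have $R_2$-loops. This frame satisfies $\tau(e,G)$, and also $\tau(e',G')$ for all $e'\ne e$ and all $G'$.

Enumerate the r.e. theories $T_0,T_1,\dots$ in the signature $R_1,R_2$. By Lemma 3 it suffices to consider these. For each $e$, run the following process.

At stage $k=2,3,\dots$, output $c_e\to h_k$ and perform $k$ steps of the enumeration of $\mathrm{Log}(T_e)$. If $c_e\to h_2$ appears, *switch*: abandon the stages, and search for a finite graph $G_e$ of chromatic number greater than $k$ such that $F(e,G_e)$ refutes a member of $\mathrm{Log}(T_e)$. Then output all of $\mathrm{Log}(\tau(e,G_e))$. If the process never switches, let $G_e$ be a single loop.

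The search succeeds. By [Er] there are finite graphs $H_n$ of chromatic number greater than $k$ and girth greater than $n$. Suppose that every $F(e,H_n)$ validates $\mathrm{Log}(T_e)$. By Corollary 17 they all satisfy $T_e^+$, and so does a nonprincipal ultraproduct of them. By Lemma 3 the ultraproduct validates $c_e\to h_2$. But in it the successors of $x_e$ form a graph without cycles, which is 2-colourable. This is a contradiction.

Let $L$ be the logic generated by all the outputs. It is r.e. Put $T=\{\tau(e,G_e):e\in\omega\}$. All outputs are valid in the models of $T$. To prove $L=\mathrm{Log}(T)$, we check that the canonical frame of $L$ satisfies each $\tau(e,G_e)$.

If process $e$ switches, use Corollary 17. If it does not, suppose that $c_e\in x$ and that $x$ has no reflexive $R_1$-successor. Then each $R_1$-successor contains a formula $\psi\land\Box_1\neg\psi$. By compactness finitely many such formulas cover $R_1(x)$, contradicting an instance of some $c_e\to h_k$.

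Finally, $L\ne\mathrm{Log}(T_e)$. If process $e$ never switches, then $c_e\to h_2$ lies in $L$ but not in $\mathrm{Log}(T_e)$. If it switches, then $F(e,G_e)$ is a model of $T$ refuting a member of $\mathrm{Log}(T_e)$. ∎

## 9. Discussion

1. The word "infinite" cannot be dropped from Definition 7 in the r.e. case of Theorem 8. If $X_e$ in Theorem 18 is not recursive, then the finite models of $T_e$ form an undecidable class. The finite reducts of the frames for one formula always form a decidable class.

2. With two hidden modalities, the axiom is computable from an enumeration of $T$ alone. Treat the second new relation, interpreted as universal, as one of the $R_\lambda$ in Lemma 16. Then $\Gamma_3$ suffices and $\mathcal M$ is not needed.

   With one hidden modality this uniformity is impossible. Let $T$ say that the single relation $R$ is empty and that an arbitrary sentence $\sigma$ in other symbols holds. An axiom $\phi$ satisfying Theorem 8(b) derives $\Box\bot$, and it is consistent iff $\sigma$ is satisfiable. In the presence of $\Box\bot$ only the hidden modality matters, and consistency of a unimodal axiom is decidable by Makinson's theorem [Ma]. So computing $\phi$ would decide first-order satisfiability.

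3. Theorem 18 excludes an effective syntactic criterion for finite axiomatizability in the original language. It does not exclude a semantic criterion of the kind asked for in [Ki1], and we do not provide one.

4. Two further questions remain open. Is every r.e. canonical logic a fragment of a finitely axiomatizable canonical logic? If $T$ is r.e. and $\mathrm{Log}(T)$ is decidable, can the finitely axiomatized extension in Theorem 8 be chosen decidable?
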